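\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1:}}

\begin{document}

\title[On embedding composition operators]{On embedding compact composition
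operators\\ into $C_0$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B33 (primary), 47D06, 30D05}
\keywords{Embedding problem, $C_0$-semigroup, composition operator, Koenigs function}

\begin{abstract}
Chalendar and Lebreton showed in \cite{CL} that a composition operator on the
Hardy space which is similar to an isometry always embeds into a
$C_0$-semigroup, even if its symbol belongs to no holomorphic flow. Here we
solve the embedding problem for compact composition operators and, more
generally, for those with essential spectrum $\{0\}$. For nonconstant $\phi$,
such an operator $C_\phi$ is embeddable if and only if it has roots of
infinitely many orders, and this happens exactly when $\phi$ is the time-one map
of a holomorphic flow followed by an automorphism of finite order commuting with
the flow. The result holds on Hardy and weighted Bergman spaces, and it also
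decides the problem for all linear fractional symbols.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded linear operator on a Banach space $\cB$. One says that $T$
is \emph{embeddable} if $T=T_1$ for some $C_0$-semigroup $\{T_t\}_{t\ge0}$ on
$\cB$. In that case $T=(T_{1/N})^N$, so $T$ has bounded roots of all orders.
The problem of deciding which operators are embeddable was posed by Eisner
\cite{Eis} (see also \cite[Chapter V]{Eis-book}). She proved that, for an
embeddable operator, the dimension of the kernel and the codimension of the
closure of the range are either zero or infinite, and that this condition is
sufficient for isometries of a Hilbert space. No general criterion is known, and
recent work has concentrated on concrete classes: composition operators
\cite{CL} and Toeplitz operators \cite{CL,FGOY}.

Given an analytic self-map $\phi$ of the unit disc $\bD$, we write
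$C_\phi f=f\circ\phi$. By a \emph{holomorphic flow} we mean a family
$\{\psi_t\}_{t\ge0}$ of analytic self-maps of $\bD$ such that
\begin{enumerate}
\item[1)] $\psi_0$ is the identity and $\psi_{t+s}=\psi_t\circ\psi_s$ for all
$t,s\ge0$;
\item[2)] $t\mapsto\psi_t(z)$ is continuous for each $z\in\bD$.
\end{enumerate}
All the members of a flow are univalent, and $\{C_{\psi_t}\}$ is a
$C_0$-semigroup on the Hardy spaces (Berkson and Porta \cite{BP}) and on the
weighted Bergman spaces (Siskakis \cite{Sis}). Thus $C_\phi$ is embeddable
whenever $\phi=\psi_1$. The converse is false, as the following result of
Chalendar and Lebreton \cite{CL} shows.

\begin{thmA}
Let $\phi$ be an inner function with a fixed point in $\bD$. Then $C_\phi$ is
embeddable on $H^2$. Unless $\phi$ is an automorphism, no embedding semigroup
consists of composition operators.
\end{thmA}

These are exactly the composition operators similar to isometries. To our
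knowledge, for a symbol which belongs to no flow, the problem has remained open
outside this class, even for linear fractional maps. For example, it is observed
in \cite{CL} that for $\phi(z)=z/(z-2)$ the operator $C_\phi$ does not embed into
a semigroup \emph{of composition operators}. Whether it embeds into some other
semigroup is not decided there. This operator is injective and has dense range,
so Eisner's condition gives no information.

In a different direction, Gallardo-Guti\'errez and Yakubovich \cite{GY} proved
that a $C_0$-semigroup whose generator has the form $f\mapsto Gf'$ must consist
of composition operators; see \cite{AC} and \cite{GSY} for other domains and for
weighted composition operators. In the embedding problem, however, nothing is
known about the generator. Only one member of the semigroup is given.

Our main result solves the embedding problem for all compact composition
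operators on Hardy and weighted Bergman spaces, and in fact for all those with
essential spectrum $\{0\}$. We show that such an operator with nonconstant symbol
is embeddable if and only if $\phi=\rho\circ\psi_1$, where $\{\psi_t\}$ is a flow
and $\rho$ is an automorphism of finite order which commutes with it. If this
condition fails, then $C_\phi$ has roots of only finitely many orders. In
particular, in contrast with Theorem A, the symbol has to be univalent. The
factor $\rho$ cannot be omitted.

The theorem is stated and proved in Section~\ref{sec2}. In Section~\ref{sec3} we
treat all linear fractional symbols, show that the spectral hypothesis cannot be
relaxed to smallness of the essential spectrum, and indicate what remains open.

\medskip

\textbf{Remark.}
The method comes from \cite{GY}. There, an unknown operator is first identified
near the origin with composition by a germ. It is then applied to the powers
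$z^n$, and taking $n$th roots shows that the germ is a self-map of the whole
disc. In \cite{GY} the germ is supplied by a Cauchy problem. Here it is supplied
by Szeg\H{o}'s theorem on power series with finitely many distinct coefficients.
Two other ingredients are standard: operators commuting with a compact $C_\phi$
act diagonally on the powers of the Koenigs function, and the singularities of a
Hadamard multiplier are located by testing it on Cauchy kernels. The description
of the self-maps commuting with $\phi$ by their multipliers goes back at least to
Cowen \cite{Cow}.

\section{Roots of composition operators on spaces of analytic functions}
\label{sec2}

Throughout, $D_r=\{z:|z|<r\}$ and $\phi^{[k]}$ is the $k$th iterate of $\phi$.
We write $\Hol(D_r)$ for the holomorphic functions on $D_r$,
$\cO(\overline\bD)$ for those holomorphic near $\overline\bD$, and $\cL(\cB)$ for
the bounded operators on $\cB$. As in \cite{GY}, we consider Banach spaces $\cB$
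such that

\medskip
\begin{enumerate}
\item[$(\star)$] there are continuous inclusions
$\cO(\overline\bD)\subset\cB\subset\Hol(\bD)$.
\end{enumerate}
\medskip

By a \emph{classical space} we mean a Hardy space $H^p$ or a standard weighted
Bergman space $A^p_\alpha$, where $1\le p<\infty$ and $\alpha>-1$. These spaces
satisfy $(\star)$, polynomials are dense in them, and every composition operator
is bounded on them (see \cite{CM}).

An operator $T$ is a \emph{Riesz operator} if its essential spectral radius is
zero. Then $T-\nu$ is Fredholm of index zero for every $\nu\ne0$. Compact
operators are Riesz, and so are operators with a compact power. We refer to
\cite{BS} for Riesz composition operators.

We will use Koenigs' theorem \cite[Chapter 6]{Sh}. If $\phi(a)=a\in\bD$ and
$\lambda=\phi'(a)$ satisfies $0<|\lambda|<1$, then there is a unique
$\sigma\in\Hol(\bD)$, the \emph{Koenigs function} of $\phi$, with
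\[
\sigma\circ\phi=\lambda\sigma,\qquad \sigma(a)=0,\qquad \sigma'(a)=1.
\]
Moreover, for each $n\ge0$ the only solutions of $f\circ\phi=\lambda^nf$ in
$\Hol(\bD)$ are the constant multiples of $\sigma^n$.

\begin{mainthm}
Let $\cB$ be a classical space, and let $\phi$ be a nonconstant analytic self-map
of $\bD$ such that $C_\phi$ is a Riesz operator on $\cB$. The following are
equivalent.
\begin{itemize}
\item[(a)] $C_\phi$ is embeddable on $\cB$.
\item[(b)] For infinitely many $N$ there is $S\in\cL(\cB)$ with $S^N=C_\phi$.
\item[(c)] The map $\phi$ has a fixed point $a\in\bD$ whose multiplier
$\lambda=\phi'(a)$ satisfies $0<|\lambda|<1$, its Koenigs function $\sigma$ is
univalent, and there are an integer $m\ge1$ and $\gamma\in\bC$ such that
$\Omega=\sigma(\bD)$ satisfies
\[
e^{m\gamma}=\lambda^m,\qquad e^{2\pi i/m}\Omega=\Omega,\qquad
e^{t\gamma}\Omega\subset\Omega\quad\text{for all }t\ge0 .
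\]
\item[(d)] $\phi=\rho\circ\psi_1$, where $\{\psi_t\}$ is a holomorphic flow and
$\rho$ is an automorphism of $\bD$ of finite order which commutes with every
$\psi_t$.
\end{itemize}
\end{mainthm}

For $m=1$, condition (c) is the known criterion for $\phi$ to belong to a flow
\cite{EGRS}. The substance of the theorem is the implication
(b)$\Rightarrow$(c), which we split into two statements. Put
\[
\cB_n=\{f\in\cB: f(z)=O(z^n)\text{ as }z\to0\},
\]
and call $S\in\cL(\cB)$ \emph{triangular} if $S\cB_n\subset\cB_n$ for all $n$.
The first statement requires no compactness.

\begin{thm}\label{thm-tri}
Let $\cB$ satisfy $(\star)$. Let $\phi$ be a nonconstant analytic self-map of
$\bD$ with $\phi(0)=0$ and $|\phi'(0)|<1$, such that $C_\phi$ is bounded on
$\cB$. If $C_\phi$ has a triangular $N$th root for infinitely many $N$, then
{\rm(c)} holds.
\end{thm}

\begin{prop}\label{prop-comm}
Let $\cB$ be a classical space. If $\phi$ is nonconstant, $\phi(0)=0$ and
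$C_\phi$ is a Riesz operator on $\cB$, then every $S\in\cL(\cB)$ which commutes
with $C_\phi$ is triangular.
\end{prop}

We will also need the following theorem of Szeg\H{o} \cite{Sz} (see
\cite[Chapter 11]{Rem}): \emph{if the coefficients of a power series take only
finitely many values, and its sum continues analytically across some point of the
unit circle, then the sequence of coefficients is eventually periodic.}

\begin{proof}[Proof of Theorem \ref{thm-tri}]
Put $\lambda=\phi'(0)$ and let $S$ be a triangular $N$th root of $C_\phi$.

Suppose first that $\lambda=0$, and let $d\ge2$ be the order of the zero of
$\phi$ at the origin. On the $d$-dimensional space $\cB_1/\cB_{d+1}$, the
operator $C_\phi$ induces a nonzero operator whose square is zero. Hence $S$
induces a nilpotent operator whose $N$th power is nonzero, which forces $N<d$.
Since infinitely many $N$ occur, we conclude that $\lambda\ne0$.

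If $\sigma(z)\equiv z$, then (c) holds with $m=1$ and any logarithm $\gamma$ of
$\lambda$. So we assume that
\[
\sigma(z)=z+\beta z^{q+1}+\cdots,\qquad \beta\ne0,\quad q\ge1.
\]
Fix $\delta\in(0,1)$ so small that $\sigma$ maps $D_\delta$ conformally onto a
domain $V$ which is starlike with respect to $0$. For $s\in\bC$, consider the
germ at the origin
\[
g_s(z)=\sigma^{-1}(s\sigma(z))=sz+\beta s(1-s^q)z^{q+1}+\cdots .
\]
We have $g_\lambda=\phi$ and $g_{ss'}=g_s\circ g_{s'}$. If $g_s$ extends to an
analytic self-map of $D_\delta$, then $|s|\le1$ and
\begin{equation}\label{schwarz}
|s|\,|1-s^q|\le C_0(1-|s|^2),\qquad C_0=\frac1{|\beta|\delta^q}.
\end{equation}
Indeed, $F(z)=g_s(\delta z)/(\delta z)$ is bounded by $1$ in $\bD$. If $|s|=1$,
then $F$ is constant. If $|s|<1$, then \eqref{schwarz} says that the coefficient
of $z^q$ in $(F-s)/(1-\bar sF)$ has modulus at most $1$.

Any function $f$ holomorphic near $0$ has an expansion
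$f=\sum_{n\ge0}\ell_n(f)\sigma^n$ there. The functional $\ell_n$ is a linear
combination of the Taylor coefficients of orders at most $n$, and
\begin{equation}\label{ell}
\ell_n(f\circ g_s)=s^n\ell_n(f),\qquad \cB_{n+1}=\{f\in\cB:
\ell_0(f)=\dots=\ell_n(f)=0\}.
\end{equation}
Since $S$ is triangular, $\ell_n\circ S$ is a linear combination of
$\ell_0,\dots,\ell_n$. Since $S$ commutes with $C_\phi$, this functional lies in
the kernel of $C_\phi^*-\lambda^n$. The numbers $\lambda^j$ are distinct, so
\begin{equation}\label{diag}
\ell_n(Sf)=c_n\ell_n(f)\quad (f\in\cB),\qquad\text{where } c_n^N=\lambda^n .
\end{equation}

\claim{1} Let $0<r\le1$. For $f=\sum a_nz^n\in\Hol(D_r)$, the series
$\widetilde Sf=\sum a_nS(z^n)$ converges locally uniformly in $D_r$, and
$\ell_n(\widetilde Sf)=c_n\ell_n(f)$ for all $n$. If $|y|<r_1<r$, then
\begin{equation}\label{est}
|\widetilde Sf(y)|\le C\max_{|z|=r_1}|f(z)|,
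\end{equation}
where $C$ does not depend on $f$.

\begin{proof}
By $(\star)$, for all $r_0<1<R$ there is a constant $C$ such that
$|S(z^n)|\le CR^n$ on $D_{r_0}$ for every $n$. The function $S(z^n)$ vanishes to
order at least $n$ at the origin, so the Schwarz lemma gives
\[
|S(z^n)(y)|\le C\,(R|y|/r_0)^n,\qquad |y|<r_0 .
\]
As $R/r_0$ can be taken arbitrarily close to $1$, the convergence and \eqref{est}
follow from Cauchy's estimates for $a_n$. Neither $\ell_n(f)$ nor
$\ell_n(\widetilde Sf)$ changes if $f$ is replaced by its Taylor polynomial of
degree $n$, so the remaining assertion follows from \eqref{diag}.
\end{proof}

\claim{2} There is $N_0$, depending only on $\phi$, with the following property.
If $N\ge N_0$, then there are distinct numbers $s_1,\dots,s_L$ of modulus
$|\lambda|^{1/N}$, nonzero numbers $b_1,\dots,b_L$ and an integer $n_0$ such that
\begin{equation}\label{periodic}
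c_n=\sum_{i=1}^L b_is_i^n,\qquad n\ge n_0 .
\end{equation}

\begin{proof}
Put $\kappa=|\lambda|^{1/N}$. The series $M(x)=\sum c_nx^n$ has radius of
convergence $1/\kappa$. Suppose that $|s|=\kappa$ and that $1/s$ is a singular
point of $M$. We show that $sV\subset V$.

Take $w_0\in\bC\setminus V$ and let $f=1/(1-\sigma/w_0)\in\Hol(D_\delta)$. Then
$\ell_n(f)=w_0^{-n}$. By Claim~1, the function $(\widetilde Sf)\circ\sigma^{-1}$
is holomorphic in $V$ and equals $M(w/w_0)$ near $w=0$. The equality persists in
$V\cap\{|w|<|w_0|/\kappa\}$, because this set is starlike and hence connected.
Since $w_0/s$ is a singular point of $M(w/w_0)$, it cannot belong to $V$. Thus
$w_0\notin sV$, as required.

It follows that $g_s$ maps $D_\delta$ into itself, so $s$ satisfies
\eqref{schwarz}. But \eqref{schwarz} fails for $s=\kappa e^{i\pi/q}$ once
$\kappa$ is close enough to $1$, say for $N\ge N_0$. For such $N$, therefore, $M$
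has a regular point on its circle of convergence.

Fix $\nu$ with $\nu^N=\lambda$. The coefficients $c_n\nu^{-n}$ of $M(x/\nu)$ are
$N$th roots of unity. By Szeg\H{o}'s theorem they are eventually periodic. Hence
they eventually agree with a finite linear combination of sequences $\omega^n$,
where the $\omega$ are roots of unity. This gives \eqref{periodic}.
\end{proof}

From now on $N\ge N_0$. Let $\Sigma$ be the set of those $s\in\bC$ for which the
germ $g_s$ extends to an analytic self-map of $\bD$. We denote the extension also
by $g_s$.

\claim{3} The numbers $s_1,\dots,s_L$ belong to $\Sigma$.

\begin{proof}
If $f\in\Hol(\bD)$ vanishes to order at least $n_0$ at the origin, then Claim~1,
\eqref{ell} and \eqref{periodic} show that
\[
\widetilde Sf=\sum_{i=1}^L b_i\, f\circ g_{s_i}\qquad\text{near }0 .
\]
Taking $f=\sigma^kz^n$ with $k\ge0$ and $n\ge n_0$, we get
$\sigma^{-k}\widetilde S(\sigma^kz^n)=\sum_i b_is_i^k\,g_{s_i}^{\,n}$, where
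$g_{s_i}^{\,n}$ is the $n$th power. Fix $i$ and put $g=g_{s_i}$. Choose a
polynomial $\sum_k p_kx^k$ which equals $1/b_i$ at $s_i$ and vanishes at the
other points $s_j$. Then, near the origin,
\begin{equation}\label{powers}
g^n=\sum_k p_k\,\sigma^{-k}\,\widetilde S(\sigma^kz^n),\qquad n\ge n_0 .
\end{equation}
The right-hand side is meromorphic in $\bD$. So $g=g^{n_0+1}/g^{n_0}$ extends
meromorphically to $\bD$, and \eqref{powers} holds throughout $\bD$.

Let $\sigma(y)\ne0$ and $|y|<r_1<1$. By \eqref{est} and \eqref{powers}, we have
$|g(y)|^n\le Cr_1^n$ with $C$ independent of $n$. Hence $|g(y)|\le r_1$, and
therefore $|g(y)|\le|y|$. As this holds off a discrete set, $g$ has no poles and
maps $\bD$ into $\bD$.
\end{proof}

The set $\Sigma$ lies in $\overline\bD$ and is closed under multiplication. For
$s\in\Sigma$, the identity $\sigma\circ g_s=s\sigma$ holds in all of $\bD$. By
Montel's theorem, $\Sigma$ is compact and $s\mapsto g_s$ is continuous from
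$\Sigma$ to $\Hol(\bD)$. By the Schwarz lemma, $g_s$ maps $D_\delta$ into itself,
so every $s\in\Sigma$ satisfies \eqref{schwarz}. In particular,
$\Gamma=\Sigma\cap\partial\bD$ consists of $q$th roots of unity. Being closed
under multiplication and containing $1$, it is the group of $m$th roots of unity
for some $m\ge1$. Finally, the set
\[
\cC=\{\gamma\in\bC: e^{t\gamma}\in\Sigma\text{ for all }t\ge0\}
\]
is a closed convex cone.

\claim{4} There is $\gamma\in\cC$ with $e^{m\gamma}=\lambda^m$.

\begin{proof}
By \eqref{diag} and \eqref{periodic}, $\lambda^n=(\sum_i b_is_i^n)^N$ for
$n\ge n_0$. The sequences $(x^n)_{n\ge n_0}$, for distinct $x\ne0$, are linearly
independent. Hence $\lambda=x_1\cdots x_N$, where each $x_j$ is one of the $s_i$.
Write
\[
x_j=\omega_je^{\gamma_{N,j}/N},\qquad \omega_j\in\Gamma,\quad
\Re\gamma_{N,j}=\log|\lambda|,\quad |\Im\gamma_{N,j}|\le\pi N/m .
\]
By Claim~3, $e^{\gamma_{N,j}/N}\in\Sigma$.

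Now let $N\to\infty$ through the orders for which a triangular root exists. Any
limit point of the numbers $\gamma_{N,j}/N$ has the form $i\theta$, with
$|\theta|\le\pi/m$ and $e^{i\theta}\in\Gamma$, and so it is zero. Thus
$\max_j|\gamma_{N,j}|/N\to0$. On the other hand, \eqref{schwarz} gives
$|1-e^{q\gamma_{N,j}/N}|\le C/N$. Together, these facts show that the numbers
$\gamma_{N,j}$ are uniformly bounded.

If $\gamma_{N,j(N)}\to\gamma'$ along a subsequence, then for every $t\ge0$
\[
e^{t\gamma'}=\lim\big(e^{\gamma_{N,j(N)}/N}\big)^{\lfloor tN\rfloor}\in\Sigma ,
\]
that is, $\gamma'\in\cC$. Consequently $\max_j\dist(\gamma_{N,j},\cC)\to0$. The
averages $\gamma_N=\frac1N\sum_j\gamma_{N,j}$ are bounded and satisfy
$e^{m\gamma_N}=\lambda^m$. Since $\cC$ is convex, $\dist(\gamma_N,\cC)\to0$. Any
limit point $\gamma$ of these averages has the required properties.
\end{proof}

The maps $\psi_t=g_{e^{t\gamma}}$ form a holomorphic flow, so they are univalent.
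As $\Re\gamma=\log|\lambda|<0$, they tend to $0$ as $t\to\infty$. If
$\sigma(z_1)=\sigma(z_2)$, then $\sigma(\psi_t(z_1))=\sigma(\psi_t(z_2))$ for all
$t$. For large $t$, both points $\psi_t(z_1)$ and $\psi_t(z_2)$ lie in
$D_\delta$, so they coincide, and $z_1=z_2$. Thus $\sigma$ is univalent. Finally,
$s\Omega=\sigma(g_s(\bD))\subset\Omega$ for all $s\in\Sigma$. Applying this to
$s=e^{t\gamma}$ and to all $s\in\Gamma$, we obtain (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-comm}]
A Riesz operator on $\cB$ is not invertible, so $\phi$ is not a rotation and
$\lambda=\phi'(0)$ satisfies $|\lambda|<1$.

Suppose that $\lambda\ne0$, and let $\ell_n$ be as in the previous proof. The
operator $C_\phi-\lambda^n$ is Fredholm of index zero, and its kernel has
dimension at most one by Koenigs' theorem. Hence the kernel of
$C_\phi^*-\lambda^n$ is spanned by $\ell_n$. This kernel is invariant under
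$S^*$, so $S$ is triangular by \eqref{ell}.

Now suppose that $\lambda=0$. Then $C_\phi$ strictly increases the order of
vanishing at $0$ of any nonzero $f\in\cB_1$, so it has no nonzero eigenvalue on
$\cB_1$. Being Riesz, it has spectral radius zero on $\cB_1$. It follows that
$\cB_1=\{f:C_\phi^kf\to0\}$, and this subspace is invariant under $S$.

Fix $n\ge1$. We prove that $\cB_{n+1}$ is invariant. The numbers
$x_k=\|C_\phi^kz^n\|^p$ are positive and $x_k^{1/k}\to0$. So there is an infinite
set $\mathcal K$ of indices along which $x_{k+1}/x_k\to0$.

Let $\eta\in(0,1)$ be so small that $\phi\phi'\ne0$ for $0<|w|\le\eta$. Choose a
smooth function $h:\bC\to[0,1]$ which vanishes on $D_{\eta/2}$ and equals $1$ off
$D_\eta$. The Laplacian of $|\phi|^{np}$ is bounded below by a positive constant
on the annulus $\eta/2\le|w|\le\eta$. Hence, for some $K=K(\eta)$, the function
$K|\phi|^{np}-h$ is subharmonic in $\bD$, and it vanishes at $0$. Composing it
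with $\phi^{[k]}$, we get
\begin{equation}\label{mean}
\int_0^{2\pi}h\big(\phi^{[k]}(re^{i\theta})\big)\,d\theta\le
K\int_0^{2\pi}\big|\phi^{[k+1]}(re^{i\theta})\big|^{np}\,d\theta,\qquad 0<r<1 .
\end{equation}
Recall that $\|f\|^p$ is the limit (for $H^p$) or a weighted average (for
$A^p_\alpha$) of the means of $|f|^p$ over the circles $|z|=r$.

For $j>n$, we have $|w|^{jp}\le\eta^p|w|^{np}+h(w)$ in $\bD$. Substituting
$w=\phi^{[k]}(z)$ and using \eqref{mean}, we obtain
\[
\|C_\phi^kz^j\|^p\le\eta^px_k+Kx_{k+1}.
\]
As $\eta$ is arbitrarily small, $\|C_\phi^kz^j\|^p=o(x_k)$ along $\mathcal K$.
Since $S$ commutes with $C_\phi$, the function $g=S(z^j)$ also satisfies
$\|C_\phi^kg\|^p=o(x_k)$ along $\mathcal K$.

Suppose that $g\notin\cB_{n+1}$. Then, for small $\eta$ and some $C$, we have
$|w|^{np}\le C|g(w)|^p+h(w)$ in $\bD$. In the same way as before, this yields
\[
x_k\le C\|C_\phi^kg\|^p+Kx_{k+1}=o(x_k)\qquad\text{along }\mathcal K,
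\]
which is absurd. Therefore $S(z^j)\in\cB_{n+1}$ for all $j>n$. These monomials
span a dense subspace of $\cB_{n+1}$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The implication (a)$\Rightarrow$(b) is obvious.

(b)$\Rightarrow$(c). We first check that $\phi$ has a fixed point in $\bD$ (for
$H^2$, see \cite{BS}). If it has none, Wolff's lemma provides
$\zeta\in\partial\bD$ such that $\phi$ maps each horodisc at $\zeta$ into itself.
In particular, $|\phi^{[k]}(r\zeta)|\ge r$ for all $k$ and all $r\in(0,1)$. Let
$E_z$ be the evaluation functional at $z$. Its norm is a nondecreasing function
of $|z|$ which tends to infinity. Hence the unit functionals
$e_r=E_{r\zeta}/\|E_{r\zeta}\|$ satisfy $\|(C_\phi^k)^*e_r\|\ge1$. Since
polynomials are dense, they also tend weak$^*$ to zero as $r\to1$. So every
$C_\phi^k$ has essential norm at least $1$, and $C_\phi$ is not Riesz.

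Conjugating $\phi$ by an automorphism replaces $C_\phi$ by a similar operator and
multiplies $\Omega$ by a constant. We may therefore assume that $\phi(0)=0$. As
$\phi$ is not a rotation, $|\phi'(0)|<1$. Every root of $C_\phi$ commutes with
$C_\phi$, so it is triangular by Proposition~\ref{prop-comm}. Now
Theorem~\ref{thm-tri} gives (c).

(c)$\Rightarrow$(d). The number $\omega=\lambda e^{-\gamma}$ is an $m$th root of
unity, so $\omega\Omega=\Omega$. Take $\psi_t=\sigma^{-1}(e^{t\gamma}\sigma)$ and
$\rho=\sigma^{-1}(\omega\sigma)$.

(d)$\Rightarrow$(a). Let $m$ be the order of $\rho$. Then
$C_\rho=\sum_{j=0}^{m-1}e^{2\pi ij/m}P_j$, where the $P_j$ are complementary
projections which are polynomials in $C_\rho$. They commute with every
$C_{\psi_t}$. Hence
\[
T_t=\sum_{j=0}^{m-1}e^{2\pi ijt/m}P_j\,C_{\psi_t},\qquad t\ge0,
\]
is a $C_0$-semigroup, and $T_1=C_\rho C_{\psi_1}=C_\phi$.
\end{proof}

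\section{On embeddable composition operators:\\ Remarks and Questions}
\label{sec3}

The automorphism $\rho$ in (d) is really needed. Let $\sigma$ map $\bD$
conformally onto the rectangle $\Omega=\{|\Re w|<2,\ |\Im w|<1\}$, with
$\sigma(0)=0$, and put $\phi=\sigma^{-1}(-\sigma/2)$. Then $C_\phi$ is compact,
and (c) holds with $m=2$ and $\gamma=-\log2$. Thus $C_\phi$ is embeddable. Yet
$\phi$ does not even have a square root under composition. Indeed, such a root
$\chi$ would commute with $\phi$, so that $\sigma\circ\chi=s\sigma$ with
$s^2=-1/2$, whereas $s\Omega\not\subset\Omega$.

For linear fractional maps this cannot happen, and the Main Theorem gives a full
answer with no spectral assumption. The linear fractional maps which belong to a
flow are known (see \cite{BCD} and the discussion in \cite{CL}). What is new in
the next statement is that all the others induce non-embeddable operators.

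\begin{prop}\label{prop-lft}
Let $\phi$ be a nonconstant linear fractional self-map of $\bD$ and let $\cB$ be
a classical space. Then $C_\phi$ is embeddable on $\cB$ if and only if $\phi$
belongs to a holomorphic flow. This fails exactly when $\phi$ has fixed points
$a\in\bD$ and $b\in(\bC\cup\{\infty\})\setminus\overline\bD$ such that
$\lambda=\phi'(a)$ satisfies $|\lambda|<1$ and
\begin{equation}\label{lft}
\Big|\frac{1-\bar ab}{b-a}\Big|\;|\Log\lambda|>\log\frac1{|\lambda|}\,,
\end{equation}
where $\Log$ is the principal branch. In that case $C_\phi$ has roots of only
finitely many orders.
\end{prop}

\begin{proof}
If $\phi$ fixes a point of the unit circle, then it is conjugate to a map
$w\mapsto Aw+B$ of the right half-plane with $A>0$ and $\Re B\ge0$. Every such
map belongs to a flow of maps of the same form.

Otherwise $\phi$ fixes a point $a\in\bD$, and after a conjugation we may assume
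that $a=0$. Rotations belong to flows, so let $|\lambda|<1$. Then
$\sigma(z)=z/(1-cz)$, where $1/c$ is the second fixed point. Here $|c|<1$, and
$|c|$ is the first factor in \eqref{lft}. Since $\Omega$ is a bounded disc, some
iterate of $\phi$ maps $\bD$ into a compact subset of $\bD$. So $C_\phi$ has a
compact power and the Main Theorem applies.

If $c=0$, then $\phi(z)=\lambda z$ belongs to a flow. If $c\ne0$, then $\Omega$
is not centred at the origin, which forces $m=1$ in (c). Thus (c) means that, for
some logarithm $\gamma$ of $\lambda$, the vector field
$\gamma\sigma/\sigma'=\gamma z(1-cz)$ generates a flow. By \cite{BP}, this holds
if and only if $\Re\big(\gamma(1-cz)\big)\le0$ in $\bD$, that is,
$|c|\,|\gamma|\le\log(1/|\lambda|)$. The smallest value of $|\gamma|$ is
$|\Log\lambda|$.
\end{proof}

For the map $\phi(z)=z/(z-2)$ considered in \cite{CL}, we have $a=0$, $b=3$ and
$\lambda=-1/2$, so \eqref{lft} holds. Hence $C_\phi$ embeds into no
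$C_0$-semigroup at all.

\medskip

We turn to the hypotheses of the Main Theorem. Constant symbols have to be
excluded. They do not satisfy (d), but they induce rank one projections, and
these are embeddable on $H^2$ because the zero operator belongs to the
translation semigroup on $L^2(0,1)$.

Theorem A shows that some spectral assumption is also necessary. In the examples
it provides, (d) fails because the symbol is not univalent, and the essential
spectral radius equals $1$. The next result shows that neither of these features
is essential.

\begin{prop}\label{prop-sharp}
For every $\eps>0$ there is a univalent self-map $\phi$ of $\bD$, fixing the
origin, such that $C_\phi$ is embeddable on $H^2$ and has essential spectral
radius less than $\eps$, while both {\rm(c)} and {\rm(d)} fail.
\end{prop}

\begin{proof}
The function $u(z)=\frac14+\frac38(z+1/z)$ maps $\bD$ conformally onto the
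complement of $I=[-\frac12,1]$ in the Riemann sphere. Take
$0<r<\min(\frac12,\eps^2)$ and put $\lambda=-r$. Then $\lambda I=[-r,\frac r2]$
lies in the interior of $I$. Hence $\phi=u^{-1}(u/\lambda)$ is a univalent
self-map of $\bD$ with $\phi(0)=0$ and $\phi'(0)=\lambda$. Its Koenigs function
is a multiple of $1/u$, so that, up to a constant factor,
\[
\Omega=\bC\setminus E,\qquad E=(-\infty,-2]\cup[1,\infty).
\]

Suppose that (d) holds. Then $\rho$ and $\psi_t$ commute with $\phi$. By Koenigs'
theorem, $\sigma\circ\rho=\omega\sigma$ and
$\sigma\circ\psi_t=e^{t\gamma}\sigma$ for some root of unity $\omega$ and some
$\gamma$ with $\omega e^\gamma=\lambda$. So (c) holds. However, $E$ has no
rotational symmetry, so (c) would give $e^\gamma=\lambda$ and
$e^{-t\gamma}E\subset E\subset\bR$ for all $t\ge0$. Then $\gamma$ would be real,
which contradicts $\lambda<0$. Thus (c) and (d) both fail.

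Let $H^2_0=\{f\in H^2:f(0)=0\}$. For $f=\sum_{n\ge1}a_nz^n\in H^2_0$, let $Jf$ be
the jump of $f\circ u^{-1}$ across $I$. Explicitly, if
$x=\frac14+\frac34\cos\theta$ with $0<\theta<\pi$, then
\[
Jf(x)=f(e^{-i\theta})-f(e^{i\theta})=-2i\sum_{n\ge1}a_n\sin n\theta .
\]
So $J$ is an isomorphism of $H^2_0$ onto $L^2(I,W\,dx)$, where
$W(x)=\big((1-x)(x+\frac12)\big)^{-1/2}$. Division by $\lambda$ interchanges the
upper and lower half-planes. Therefore
\begin{equation}\label{jump}
(JC_\phi f)(x)=
\begin{cases}
-Jf(x/\lambda),& x\in\lambda I,\\
0,& x\in I\setminus\lambda I .
\end{cases}
\end{equation}
This is clear for polynomials, and it extends to all $f$ by continuity, since $W$
is bounded below on $I$ and bounded above on $\lambda I$.

The set $I\setminus\{0\}$ is the disjoint union of the sets
$\lambda^k(I\setminus\lambda I)$, $k\ge0$. Parametrize the two intervals of
$I\setminus\lambda I$ by
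\[
x_1(y)=1-(1-\tfrac r2)y,\qquad x_2(y)=-\tfrac12+(\tfrac12-r)y,\qquad 0\le y<1,
\]
and define two functions on $[0,\infty)$ by
\[
h_j(k+y)=(-\sqrt r)^k\,Jf\big(\lambda^kx_j(y)\big),\qquad j=1,2,\quad k=0,1,2,\dots
\]
The quantity $W(\lambda^kx_j(y))$ is comparable to $y^{-1/2}$ for $k=0$ and to
$1$, uniformly, for $k\ge1$. Hence $f\mapsto(h_1,h_2)$ is an isomorphism of
$H^2_0$ onto the direct sum of two copies of $L^2((0,\infty),v\,dy)$, where
$v(y)=\max(y^{-1/2},1)$.

Since $v$ is nonincreasing, the right translations $R_t$ form a $C_0$-semigroup
of contractions on this sum. By \eqref{jump}, our isomorphism carries $C_\phi$ to
$\sqrt r\,R_1$, which embeds into $\{r^{t/2}R_t\}$. Finally,
$H^2=\bC\oplus H^2_0$ and $C_\phi$ is the identity on the constants. So $C_\phi$
is embeddable, and its essential spectral radius is at most $\sqrt r<\eps$.
\end{proof}

By Theorem~\ref{thm-tri}, the semigroup just constructed cannot consist of
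triangular operators. When the essential spectral radius is positive, the
commutant of $C_\phi$ may thus be large enough to contain semigroups which do not
come from any flow on the disc. We do not have a criterion for embeddability in
that case, and we do not know whether conditions (a) and (b) remain equivalent.

\begin{Question}
Suppose that a composition operator on $H^2$ has bounded roots of all orders.
Must it be embeddable? Which symbols induce embeddable operators with positive
essential spectral radius?
\end{Question}

\end{document}
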